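# Space-filling field reversal in square and diamond nanomagnet lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the mean-field Glauber model have suggested that one flipped nanomagnet nucleates a fractal reversal cluster, of dimension near 1.7 in square ice and 2.63 on the diamond lattice. Analytical solutions have been limited to chains and trees. Here the zero-temperature reversal front is found in closed form in a cone on both frustrated lattices. The solution holds for equal couplings, every field in the avalanche regime, and every coercivity above twice the coupling. The clusters have dimension exactly 2 and 3, with densities of at least 3/4 and 7/12. For unequal couplings in square ice, the cluster consists of one or three strings. Two finite-temperature results show that a single string persists outside a narrow window around equal couplings and that, for large coercivity, the solid cones are recovered as the temperature vanishes.

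## I. Introduction

Artificial spin ices are arrays of interacting nanomagnets whose frustration is set by design [1,2]. Their response to a reversing field is a resource for computation [3] and a source of avalanches that can be imaged directly [4,5]. Theory has approached their dynamics through charge propagation [6], disorder-induced criticality [7] and transfer matrices for bounded networks [8]. Related work on pyrochlore spin ice has examined dynamical fractals [9] and string growth after a field quench [10].

The closest earlier work is that of Saccone and Caravelli [11], who studied reversal from a single seed in the deterministic mean-field Glauber model [12]. They solved chains and trees at zero temperature and treated frustrated lattices numerically. They reported fractal dimensions of 1.71–1.73 for square ice with equal couplings at low temperature. For a diamond lattice of 2000 magnets they reported 2.63, including at zero temperature. These values suggested a connection to diffusion-limited aggregation.

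We extend the analytical theory to both frustrated lattices and find that the zero-temperature clusters fill space. The main tool is a bound on the speed of magnetic charge, which the avalanche attains exactly throughout a cone. The descriptions of spin ice by vertex charges [13] and strings [14] are standard. The model and the chain delay are taken from Ref. [11]. Proofs are given in the appendices.

## II. Nanomagnet lattices

Each edge $e$ of the infinite square or diamond lattice carries a moment $m_e\in[-1,1]$, with

$$\dot{\vec m}=-\vec m+\tanh(\beta Q\vec m+\beta\vec h). \tag{1}$$

The uniform field points along a diagonal of the square lattice or a cube axis of the diamond lattice. Orient every edge along the field. Each vertex then has two incoming magnets, from its *parents*, and two outgoing magnets, to its *children*.

The matrix $Q$ is that of Ref. [11]. Its diagonal is the coercivity $q$. At a square-lattice vertex, an incoming and an outgoing magnet are coupled by $J_2$ if collinear and by $J_1$ if perpendicular. Two incoming or two outgoing magnets are coupled by $-J_1$. The diamond lattice has the same signs with $J_1=J_2$. We use units in which $J_2=1$, and set

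$$r=J_1>0,\qquad h^*=\frac{h-q}{2}\in(0,1),\qquad \theta=1-h^*,\qquad u_e=\frac{1+m_e}{2}.$$

Equation (1) becomes

$$\dot u_e=s_e-u_e,\qquad s_e=\frac1{1+e^{-4\beta g_e}},\qquad g_e=qu_e+f_e-\theta, \tag{2}$$

where $f_e=\sum_{e'\ne e}Q_{ee'}u_{e'}$ is the *drive* from the six neighbors.

All magnets begin at $u=0$ except possibly the *seed*, for which we impose $s=1$ at all times. A *hard* seed begins at $u=1$ and a *soft* seed at $u=0$. These represent the pre-reversed and zero-coercivity magnets of Ref. [11], both of which have $s=1$ automatically at zero temperature if $q\ge4r+2$.

The *cluster* is the set of magnets that eventually reverse. Its dimension is the growth exponent of the number of its magnets within distance $R$ of the seed.

### A. Low temperature limit

At $\beta=\infty$ we take $s_e=1$ for $g_e\ge0$ and $s_e=0$ otherwise, and read Eq. (2) as an equation for right derivatives. Magnets that reach threshold together therefore flip together. We assume throughout that $q>2r$.

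The dynamics then has a unique solution (Appendix A). A magnet other than a seed *starts* at the first time $t_e$ at which $f_e\ge\theta$, and

$$u_e(t)=\phi(t-t_e),\qquad \phi(t)=\max(0,1-e^{-t}). \tag{3}$$

Define the charge $\rho_v$ of a vertex as the sum of its incoming $u$ minus the sum of its outgoing $u$. For $r=1$, a magnet $e:v\to w$ with $u_e=0$ has

$$f_e=\rho_v-\rho_w. \tag{4}$$

One incoming magnet charges a vertex to $\theta$ in a time $\tau$, and two simultaneous ones do so in a shorter time $\sigma$:

$$\tau=-\log h^*,\qquad \sigma=\log\frac{2}{1+h^*},\qquad \phi(\tau)=2\phi(\sigma)=\theta. \tag{5}$$

The first is the chain delay of Ref. [11]. The second arises when branches of the avalanche meet around a loop.

## III. Square Lattice

Label the vertices by $(i,j)$ and place the seed on $(-1,0)\to(0,0)$. When $r=1$, a single soft seed moves alone until it reaches $u=\theta$, and we measure time from that instant.

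With equal couplings, a charge entering untouched territory drives both exits equally and splits. Two of its descendants meet on the diagonal and form a double charge, which leaves after the shorter delay $\sigma$. This fast tip sheds strings on both sides.

**Result 1.** *Let $r=1$ and $\beta=\infty$, with a hard or soft seed. For all $i,j\ge0$, the first magnet leaving $(i,j)$ starts at exactly*

$$D(i,j)=\tau\max(i,j)+\sigma\min(i,j). \tag{6}$$

*The second starts at most $|i-j|[\sigma+\log(3/h^*)]$ later, so the entire quadrant reverses. The final reversed fraction in the box $|i\pm j|\le R$ is at least $3/4-O(1/R)$. The cluster has dimension 2.*

The integer dimension does not depend on this particular initial condition.

**Result 2.** *Let $r=1$ and $\beta=\infty$. Every finite nonempty set of seeds, with arbitrary initial moments, produces a cluster with at least $cR^2$ magnets within distance $R$, for some $c>0$ and all large $R$.*

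With unequal couplings, the more strongly coupled exit flips first and suppresses the other. A *string* is a doubly infinite directed path. Let $\Gamma$ be the string through the seed that runs straight if $r<1$ and turns at every vertex if $r>1$.

**Result 3.** *Let $r\ne1$. At $\beta=\infty$, a soft seed reverses exactly $\Gamma$. A hard seed reverses $\Gamma$ if $r<\theta$ and exactly three strings otherwise.*

*At finite $\beta$, define*

$$M=\max(1,r),\qquad \kappa=\min\Big\{h^*,\ \theta\,\frac{|r-1|}{r+1}\Big\},\qquad \eta=e^{-2\beta\kappa}.$$

*If the seed is soft and*

$$(q+4M)\eta\le\kappa/2, \tag{7}$$

*then $u_e\le\eta$ for all time off $\Gamma$, while $\liminf_{t\to\infty}u_e\ge1-\eta$ on $\Gamma$.*

The zero-temperature dimension is therefore 2 on the line $J_1=J_2$ and 1 everywhere else. For fixed $q$ and $h^*$ and large $\beta$, Eq. (7) holds whenever $|r-1|\ge C\log\beta/\beta$, for a constant $C$. Any branching phase grown from a soft seed lies in a window that closes as the temperature vanishes.

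## IV. Diamond Lattice

Place the head of the seed at the origin. In units of a quarter of the cubic cell, write the vertex positions as $(X,Y,Z)=(x_1+x_2,\,x_1-x_2,\,z)$, with the field along $Z$. Each magnet raises $z$ by one. It changes $x_1$ by $\pm1$ if it leaves an even level, and $x_2$ by $\pm1$ if it leaves an odd level.

The vertices reachable from the origin by directed paths form a cone $\mathcal C$. Up to a lattice spacing, this is the pyramid $|X|+|Y|\le Z$.

**Result 4.** *Let $\beta=\infty$, with a hard or soft seed. The first magnet leaving a vertex of $\mathcal C$ starts at exactly*

$$D=\frac{\tau+\sigma}{2}\,Z+\frac{\tau-\sigma}{2}\max(|X|,|Y|). \tag{8}$$

*The second starts at most $\max(|X|,|Y|)[\sigma+\log(3/h^*)]$ later, so the entire pyramid reverses. The final reversed fraction in the box $|Z|\le R$, $|X|+|Y|\le R$ is at least $7/12-O(1/R)$. The cluster has dimension 3.*

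Because the cones are solid, the dimensions in Results 1 and 4 are unchanged if distance is measured along the cluster. The reversed magnetization grows as $t^d$ up to constant factors, where $d$ is the lattice dimension. A periodic sample follows the infinite solution for a time proportional to its side, so its reversed fraction also stays bounded away from zero as its size grows.

These solutions involve exact ties between magnets, so one might suspect that they depend on the convention at $g_e=0$. For large coercivity, the smooth dynamics selects the same front.

**Result 5.** *On either lattice, let $r=1$ and $q\ge21(h^*)^{-3/2}$, with a hard or soft seed. As $\beta\to\infty$, the magnets whose starting times are given by Eqs. (6) and (8) converge to $\phi(t-D)$, uniformly on bounded time intervals. Every fixed finite part of the quadrant or pyramid reverses permanently, with $u>1/2$, for all sufficiently large $\beta$.*

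## V. Conclusion

Two delays, $\tau$ and $\sigma$, determine the reversal front in a cone on both frustrated lattices. Behind the front the cone is completely reversed, and the ice rule forces a finite density of strings outside it. For $q>2J_1$, a noninteger dimension fitted at zero temperature therefore cannot persist to large sizes. Reference [11] does not state the value of $q$ used in its simulations.

We have not determined the exact densities, the behavior for $q\le2J_1$, or the infinite-size dimension at fixed positive temperature inside the branching window. Our results also do not bear on the critical avalanches produced by quenched disorder [7].

## Appendix A: Switching Rule and Final State

**Finite speed.** Call $u$ a *weak solution* if $\dot u_e=s_e-u_e$ almost everywhere with $s_e\in[0,1]$. We require $s_e=1$ on seeds and, on other magnets, $s_e=1$ where $g_e>0$ and $s_e=0$ where $g_e<0$. Define $t_e=\inf\{t:u_e(t)>0\}$.

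A magnet other than a seed has $f_e(t_e)\ge\theta$, so some neighbor then has $u\ge\theta/(2+2r)$. That neighbor is a seed or started at least a fixed time earlier. Activity therefore spreads at bounded speed, and only finitely many magnets start in a bounded time.

**Switching rule.** Construct a trajectory from Eq. (3). Between $t_e$ and $t$, each neighbor of $e$ increases by an amount between $0$ and $\phi(t-t_e)$. Only two couplings are negative, each equal to $-r$. Hence

$$g_e(t)\ge(q-2r)\phi(t-t_e)>0\qquad(t>t_e),$$

and the trajectory solves the zero-temperature equation.

Suppose another solution agrees with it up to $t_0$. The nonzero $g_e(t_0)$ keep their signs for a common short time, since all but finitely many equal $-\theta$. If $g_e(t_0)=0$, then $u_e(t_0)=0$ and the right derivative of $g_e$ is at least $q-2r>0$. The solutions therefore agree beyond $t_0$, which proves uniqueness.

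**Final state.** Let $r=1$. We show that all charges vanish at $t=\infty$. The final moments are 0 or 1, so the final charges are integers. By Eq. (4) and $\theta<1$, every unreversed magnet $v\to w$ has $\rho_v\le\rho_w$.

If $\rho_v>0$, some magnet $v\to w$ is unreversed, and $\rho_w\ge1$. Then $w$ has exactly one reversed incoming magnet and no reversed outgoing one. Repeating the argument gives the same property for every descendant of $w$. But some descendant has both parents among the descendants of $w$. It has no reversed incoming magnet, a contradiction. Reversing all arrows excludes negative charges.

Pairing reversed incoming and outgoing magnets at each vertex now decomposes the cluster into edge-disjoint strings.

## Appendix B: Low-Temperature Solution at Equal Couplings

We prove Results 1 and 4 together. A vertex has a level $z$ and transverse coordinates $\mathbf x=(x_1,\dots,x_{d-1})$. On the square lattice, $z=i+j$ and $x_1=i-j$. Put $\delta=\tau-\sigma>0$ and $|\mathbf x|=\sum_a|x_a|$. Equations (6) and (8) both read

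$$D(v)=\tfrac12(\tau+\sigma)z+\tfrac12\delta|\mathbf x|, \tag{B1}$$

and we use this definition on the whole lattice. Along a magnet, $D$ increases by $\tau$ if $|\mathbf x|$ increases and by $\sigma$ otherwise.

The cone $\mathcal C$ consists of the vertices with $z\ge0$ and $|x_a|\le n_a(z)$. Here $n_a(z)$ counts how many of the first $z$ steps change $x_a$, so $|n_a(z)-z/(d-1)|\le1/2$.

### 1. Speed bound

Let $T(v)$ be the infimum of the times $t\ge0$ at which either $\rho_v\ge\theta$ or a magnet leaving $v$ has $u>0$.

**Lemma.** *Consider a weak solution with $r=1$. Let $U$ be a set of vertices containing the children of its members, and let $L:U\to\mathbb R$ be nondecreasing along magnets. Suppose each $w\in U$ satisfies one of the following:*

*(a) $T(w)\ge L(w)$.*

*(b) No seed touches $w$, and its parents lie in $U$ and can be labeled so that $L(w)\le L(v_1)+\tau$ and $L(w)\le L(v_2)+\sigma$.*

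*Then $T\ge L$ on $U$.*

*Proof.* Suppose not. Among vertices with $T<L$, choose $w$ with the smallest $t=T(w)$, breaking ties by the highest level. Finite speed makes this possible, and $w$ satisfies (b). We first show that $\rho_w(t)<\theta$.

If $v_2\to w$ has not started before $t$, minimality of $t$ gives

$$\rho_w(t)\le\phi(t-L(v_1))<\phi(\tau)=\theta.$$

Otherwise it started at some $t_2<t$, and minimality gives $t_2\ge T(v_2)\ge L(v_2)$. Every charge obeys $\dot\rho\le2-\rho$. If $L(v_2)>0$, then $\rho_{v_2}(L(v_2))\le\theta$, and so

$$\rho_{v_2}(t_2)\le\theta+(2-\theta)\phi(t_2-L(v_2)). \tag{B2}$$

Starting requires $\rho_w(t_2)\le\rho_{v_2}(t_2)-\theta$. Therefore $\rho_w(t_2)\le2\phi(t_2-L(v_2))$. If $L(v_2)\le0$, the same bound follows from $\rho_w(0)=0$. The differential inequality preserves this bound, giving

$$\rho_w(t)\le2\phi(t-L(v_2))<2\phi(\sigma)=\theta.$$

By the definition of $T(w)$, some magnet $w\to w'$ must then start at $t$. Equation (4) forces $\rho_{w'}(t)<0$, so a magnet leaving $w'$ already has $u>0$. Thus $T(w')\le t<L(w)\le L(w')$, contradicting the choice of $w$. ∎

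Apply the lemma on the whole lattice to each function

$$L=\tfrac12(\tau+\sigma)z+\tfrac12\delta\sum_a\epsilon_ax_a,\qquad\epsilon_a=\pm1.$$

The increments from the two parents of any vertex are $\tau$ and $\sigma$. Both ends of the seed have $L\le0$ and so satisfy (a). Maximizing over the signs gives

$$T(v)\ge D(v)\quad\text{for every vertex}. \tag{B3}$$

### 2. Exact front

Call a magnet leaving a vertex of $\mathcal C$ *leading* unless it decreases some $|x_a|$ from a value of at least 2. Every vertex of $\mathcal C$ has a leading outgoing magnet.

Consider $w\in\mathcal C$ other than the origin, entered by steps in $x_a$. If $x_a(w)\ne0$, it has one leading incoming magnet, whose tail has $D=D(w)-\tau$. If $x_a(w)=0$, it has two, whose tails have $D=D(w)-\sigma$.

We show by induction on level that the leading magnets leaving $w$ start at $D(w)$. First, $\rho_w(D(w))\ge\theta$. At the origin this is the initial condition. Elsewhere it follows from the induction hypothesis and Eq. (5), since Eq. (B3) prevents any earlier outflow.

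Now let $w\to w'$ be leading. Both parents of $w'$, and $w'$ itself, have $D\ge D(w)$. By Eq. (B3), all four magnets at $w'$ have $u=0$ at time $D(w)$. The drive on $w\to w'$ is then at least $\theta$, so it starts at $D(w)$. This proves Eqs. (6) and (8).

### 3. Filling the cone

Let $e:v\to w$ be nonleading, with $v\in\mathcal C$. Then $|\mathbf x(w)|=|\mathbf x(v)|-1$ and $D(w)=D(v)+\sigma$.

Once both magnets leaving $w$ have started, at least three positively coupled neighbors of $e$ have $s=1$: these two and one entering $v$. There are only two negatively coupled neighbors, so

$$\dot f_e\ge1-f_e,\qquad f_e\ge-2. \tag{B4}$$

The drive reaches $\theta$ within a further time $\log(3/h^*)$. By induction on $|\mathbf x|$, both magnets leaving $v$ start by $D(v)+|\mathbf x|[\sigma+\log(3/h^*)]$.

### 4. Density

Put $k=d-1$. The boxes in Results 1 and 4 are $|z|\le R$, $|x_a|\le R/k$. Each level of the box has $2(R/k)^k+O(R^{k-1})$ outgoing magnets.

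Fix $0\le z\le R-6$ and set $z'=\lfloor(R+z)/2\rfloor-2$. Since the cone is full, $2\prod_a[n_a(z')+1]$ of the strings of Appendix A pass through its level $z'$. Follow them back to level $z$. They arrive with

$$|x_a|\le2n_a(z')-n_a(z)\le R/k,$$

and occupy distinct outgoing magnets. The reversed fraction on level $z$ is therefore at least $[(1+z/R)/2]^k-O(1/R)$.

Inversion through the midpoint of the seed preserves the dynamics and gives the same bound for negative levels. Averaging over levels yields

$$\int_0^1\Big(\frac{1+\xi}{2}\Big)^{d-1}d\xi=\frac2d\,(1-2^{-d}),$$

which is $3/4$ for $d=2$ and $7/12$ for $d=3$.

## Appendix C: Several Seeds

We prove Result 2. Write $x=x_1$ and place all seeds strictly below level 0. The lemma applies to $L=\tau(z\pm x)/2-C$ for large $C$, so

$$T(v)\ge\tfrac12\tau(z+|x|)-C. \tag{C1}$$

Call $v$ *exposed* if $T(v)<\infty$ and $T(v')\ge T(v)-\delta|x'-x|/2$ for every $v'$ on its level. The cluster contains a string, so $T$ has a finite minimum on every level. Each minimizer is exposed.

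Let $v=(z,x)$ be exposed. Apply the lemma on the levels $z+n$, $n\ge0$, to

$$L(z+n,x')=T(v)+n\sigma-\tfrac12\delta\max(0,|x'-x|-n).$$

Level $z$ satisfies (a). Above it, all increments lie in $[\sigma,\tau]$ and at least one parent gives $\sigma$, so (b) holds. Every $w$ on level $z+1$ thus obeys

$$T(w)\ge T(v)+\tau-\tfrac12\delta(|x_w-x|+1). \tag{C2}$$

In particular, the children of $v$ have nonnegative charge at time $T(v)$. Equation (4) and the definition of $T$ then give $\rho_v(T(v))\ge\theta$. Each child must have an incoming magnet started by that time, since otherwise its charge is zero and the magnet from $v$ starts. Hence

$$T(w)\le T(v)+\tau\quad\text{for both children }w. \tag{C3}$$

Any $p\ge1$ exposed vertices on level $z$ divide level $z+1$ into $p+1$ intervals. Let $w_*$ minimize $T$ in one interval. A vertex $w$ outside this interval lies beyond an exposed endpoint $v$, which has a child $w'$ inside it. Equations (C2) and (C3) give

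$$T(w)\ge T(w')-\tfrac12\delta|x_w-x_{w'}|\ge T(w_*)-\tfrac12\delta|x_w-x_{w_*}|.$$

Thus $w_*$ is exposed. By induction, level $z$ has at least $z+1$ exposed vertices. Each reaches a positive charge and so has a reversed incoming magnet.

It remains to locate them. By Eq. (C3), a minimizer on level $z$ has $T\le\tau z+O(1)$. By Eq. (C1), it has $|x|\le z+O(1)$. Comparison with this minimizer shows that every exposed vertex has $T\le\tau z+\delta(z+|x|)/2+O(1)$. Using Eq. (C1) again gives $|x|\le2\tau z/\sigma+O(1)$. Summing over levels proves Result 2.

## Appendix D: Unequal Couplings

### 1. Zero temperature

By uniqueness, it suffices to exhibit trajectories that obey the switching rule.

At a vertex crossed by one string, let $u_1\ge u_2$ belong to the earlier and later magnets. If the later one is triggered through a coupling $K$ when $Ku_1=\theta$, then $u_1-u_2\le\theta/K$ at all times. The other two magnets at the vertex receive the contributions

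$$\pm r(u_1-u_2)\quad\text{(straight)},\qquad u_1-ru_2,\ \ u_2-ru_1\quad\text{(turn)}. \tag{D1}$$

If the string follows the stronger coupling, one contribution is nonpositive and the other is strictly below $\theta$.

A magnet off $\Gamma$ touches it at no more than one vertex, so a soft seed reverses only $\Gamma$. The same holds for a hard seed with $r<\theta$, because the contributions at its ends are at most $r$.

For a hard seed with $r\ge\theta$, its four positively coupled neighbors start at time zero. Its other two neighbors receive $(1+r)\phi(t)-r$ and start at $\log[(1+r)/h^*]$.

If $\theta\le r<1$, all six branches continue straight, along $j=0$, $i=0$ and $i=-1$. The only other magnets touching these lines twice are $(-1,j)\to(0,j)$ with $j\ne0$. Their two contributions have opposite signs and modulus at most $r\theta$, so they never start.

If $r>1$, inversion symmetry lets us consider only $i+j\ge0$. Two zigzags leave the origin and meet at each $(n,n)$, from which both depart when $(1+r)u_1=\theta$. The third string follows

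$$(-1,0)\to(-1,1)\to(-1,2)\to(0,2)\to(0,3)\to(1,3)\to\cdots.$$

It runs straight at $(-1,1)$ and turns everywhere afterward.

By Eq. (D1), every remaining magnet receives a nonpositive contribution at its head. It receives less than $\theta$ at its tail, except possibly for $(-1,1)\to(0,1)$. With $u_1,u_2$ taken at $(-1,1)$, the drive on this magnet satisfies

$$f\le r(u_1-u_2)-(r-1)\phi(t)<u_1-ru_2\le\theta\qquad(t>0),$$

because $u_1<\phi(t)$. It never starts either, so exactly three strings reverse.

### 2. Finite temperature

Put $\mu=\min(1,r)$ and $\lambda=2\theta/(1+r)$, so that $M\lambda\ge\theta+\kappa$ and $\mu\lambda\le\theta-\kappa$. Number the magnets along $\Gamma$. Consider the region in which $u_e\le\eta$ off $\Gamma$ and $|u_n-u_{n+1}|\le\lambda$ on $\Gamma$. It contains the initial state.

In this region, Eq. (D1) bounds the contribution of $\Gamma$ to any other magnet by $\mu\lambda$. By Eq. (7), such a magnet has

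$$g_e\le(q+4M)\eta+\mu\lambda-\theta\le-\kappa/2.$$

Hence $s_e\le\eta/(1+\eta)$, and $\dot u_e<0$ at $u_e=\eta$.

If $u_n-u_{n\pm1}=\lambda$, then $g_{n\pm1}\ge M\lambda-2r\eta-\theta\ge\kappa/2$. Hence $s_{n\pm1}\ge1-\eta$, and the difference has derivative at most $\eta-\lambda<0$. These strict inequalities are uniform over the lattice, so the region is invariant.

Finally, $\liminf u_n\ge1-\eta$ implies $\liminf g_{n\pm1}\ge h^*-3M\eta>\kappa/2$, and therefore $\liminf u_{n\pm1}\ge1-\eta$. Induction from the seed completes Result 3.

## Appendix E: Approach from Finite Temperature

We prove Result 5. Since $|\dot u_e|\le1$, every sequence $\beta\to\infty$ has a subsequence along which all moments converge locally uniformly to a weak solution. Fix such a subsequence. Equation (B3) holds for its limit.

In the limit, a positive $g_e$ stays positive. Indeed, $\dot g_e\ge q/2-6>0$ while $g_e>0$ and $u_e\le1/2$, and $g_e\ge q/2-3>0$ when $u_e\ge1/2$. The second bound also makes $u_e>1/2$ permanent at finite $\beta$.

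Call a function *negligible* on a bounded time interval if it and its derivative are $O(e^{-c\beta})$ for some $c>0$. We prove two claims for the leading magnets leaving $v$, by induction on $D=D(v)$:

- In the limit, $g_e>0$ for $t>D$.
- Moments related by a reflection $x_a\to-x_a$ have negligible difference.

At the head of a hard seed both claims are immediate, since the outgoing magnets have $g_e(0)=h^*>0$. For a soft seed, time begins at $-\tau$ and the seed counts as the leading magnet entering the origin.

**Isolating the tie.** Let $x_a$ be the coordinate changed on leaving $v$. Let $G$ consist of the leading magnets leaving $v$ and, if $|x_a|=1$, those leaving its mirror image. It has one, two or four members.

Every neighbor of $G$, apart from the leading magnets entering its tails, has limiting $g<0$ up to and including time $D$. For magnets whose tail $v'$ has $D(v')>D$, this follows from Eqs. (B3) and (4). For the second magnet entering the head of a soft seed, the drive is nonpositive.

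Each remaining neighbor is a nonleading magnet $v_2\to w$ with $w\in\mathcal C$ and $D(w)\ge D$. By induction, the leading magnet entering $w$ started at $D(v_2)-\delta$. Before $D(v_2)$, Eq. (B3) again gives $g<0$. For $p=t-D(v_2)\in[0,\sigma]$, the estimate in Eq. (B2) gives, up to any starting time,

$$g\le(2-\theta)\phi(p)-\phi(p+\delta).$$

The right side is affine in $e^{-p}$, with endpoint values $-\phi(\delta)$ and $-\theta^2/2$. It is therefore negative throughout, as required.

All these neighbors are thus negligible up to some time beyond $D$. On that interval, for $e\in G$,

$$g_e=qu_e-\sum_{e'\in G,\ e'\sim e}u_{e'}+I(t)+\text{negligible}. \tag{E1}$$

The sum runs over at most two neighbors. The term $I+\theta$ is the total moment of the leading magnets entering $v$. The reflection hypothesis lets us use the same $I$ for all mirror images of $v$.

**All members flip.** Put $\gamma=2h^*/(3-h^*)<h^*$. For small fixed $\varepsilon$ and large $\beta$, the window $|t-D|\le\varepsilon$ has $u_e=O(\varepsilon)$ on $G$ and $\dot I\ge h^*-O(\varepsilon)$. Let $s_\pm$ and $g_\pm$ be the largest and smallest values on $G$. For $\varepsilon$ small enough, Eq. (E1) gives, almost everywhere in the window,

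$$\dot g_-\ge qs_--2s_++\gamma,\qquad \dot g_+-\dot g_-\le(q+2)s_+-qs_-+O(e^{-c\beta}). \tag{E2}$$

Define $V=1-e^{-4\beta(g_+-g_-)}$, so that $s_+(1-V)\le s_-$. At time $D-\varepsilon$ the members of $G$ are negligible by Eq. (B3), so $V$ and $s_-$ are $o(1)$. While $V\le1/2$, Eq. (E2) implies

$$\frac{d}{dt}\log\Big(1+\frac{qV}{2}\Big)\le4\beta qs_-+o(1),\qquad \dot s_-\ge4\beta s_-(1-s_-)[(q-4)s_-+\gamma].$$

As long as also $s_-\le2/q$, integration gives

$$\log\Big(1+\frac{qV}{2}\Big)\le\int_0^{2/q}\frac{q\,dy}{(1-y)[(q-4)y+\gamma]}+o(1)\le\frac{q^2\log(3/h^*)}{(q-2)(q-4)}+o(1).$$

For $q\ge21(h^*)^{-3/2}$ the coefficient of the logarithm is below $3/2$, so $V<2(3/h^*)^{3/2}/q<1/2$. Thus $V$ cannot reach $1/2$ before $s_-$ reaches $2/q$.

Both before and after that moment, Eq. (E2) gives $\dot g_-\ge\gamma$. In the limit $g_e(D)=0$ on $G$, so every member has $g_e>0$ after $D$. This proves the first claim.

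**Reflection symmetry.** By Eq. (E1), $G$ and its reflection obey the same equations up to errors $O(e^{-c\beta})$, with $c$ independent of $\varepsilon$. Their Lipschitz constant along these trajectories is $O(1)$ before the window, where all $g_e$ are negative and bounded away from zero. Inside the window it is $O(\beta)$.

Grönwall's inequality bounds the difference by $O(\beta e^{-c\beta+C\varepsilon\beta})$, which is negligible for small $\varepsilon$. After the window, every $s_e$ in both groups is exponentially close to 1. This proves the second claim.

Every subsequential limit therefore has $u_e=\phi(t-D)$ on the leading magnets. Equation (B4) also holds for weak solutions, so every other magnet of the cone eventually has $g_e>0$ and then $u_e>1/2$. Since the original sequence was arbitrary and $u_e>1/2$ is permanent, Result 5 follows.
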